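\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\gothm}{\mathfrak{m}}
\newcommand{\gothn}{\mathfrak{n}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\Swan}{\mathrm{Swan}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\alg}{\mathrm{alg}}

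\begin{document}

\title{On Ramification Filtrations and Generic Arcs:\\ a short proof of the Hasse-Arf theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xiao's Hasse-Arf theorem for the ramification filtrations of Abbes and Saito. The breaks of an extension are read off from the inverse power series of its defining equations. An induction on the degree shows that this series is bounded as soon as it is bounded along one generic arc, and an Eisenstein polynomial over a field with perfect residue field supplies such an arc. The proof also covers the two cases left out of Xiao's theorem. In particular, Swan conductors are integers when $p=2$.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{Main results}

Abbes and Saito \cite{AS1} attached two ramification filtrations, $\Fil^\bullet G_K$ and $\Fil^\bullet_{\log}G_K$, to a complete discrete valuation field $K$ with arbitrary residue field. We deduce the following theorem from its classical case by a computation with power series.

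\begin{thm}
Let $K$ be a complete discrete valuation field of residue characteristic $p>0$.
\begin{enumerate}
\item[1] (Hasse-Arf Theorem) If $\rho$ is a representation of $G_K$ with finite monodromy over a field of characteristic zero, then $\Art(\rho)$ and $\Swan(\rho)$ are nonnegative integers.
\item[2] The groups $\Fil^aG_K/\Fil^{a+}G_K$ $(a>1)$ and $\Fil^a_{\log}G_K/\Fil^{a+}_{\log}G_K$ $(a>0)$ are abelian and killed by $p$. They vanish when $a$ is irrational.
\end{enumerate}
\end{thm}

The parts of this statement are Theorems~\ref{T:nonlog}, \ref{T:swan}, \ref{T:subquot} and \ref{T:two}.

In equal characteristic the theorem is due to Xiao \cite{X1}, building on Kedlaya \cite{Ked}. In mixed characteristic it is the main theorem of Xiao's paper \cite{X2}, with two exceptions: there the non-logarithmic assertions exclude absolutely unramified fields, and for $p=2$ the Swan conductor is only shown to lie in $\frac12\ZZ$. Commutativity of the subquotients had been proved in \cite{AS2}, with the first of these exceptions.

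Saito \cite{S1} gave another proof of the logarithmic half of part 2, and obtained $\Swan(\rho)\in\ZZ[\frac1p]$. Later \cite{S2} he proved the non-logarithmic assertions for every $K$, by showing that $\Fil^\bullet$ is preserved by a suitable extension with perfect residue field. That is the work closest to ours. For $p=2$ in mixed characteristic, the integrality of the Swan conductor of a character follows from \cite{KS}; we do not know of an earlier proof in arbitrary rank.

\subsection{Idea of the proof}

Let $M/K$ be a finite separable extension. Present $\calO_M$ by generators $x=(x_0,\dots,x_m)$ and equations $f=(f_0,\dots,f_m)$.

\vspace{5pt}
\textbf{\underline{Step I:} the inverse series.} The polynomial map $f$ has a formal inverse $g$ with $g(0)=x$. The Abbes-Saito spaces are the preimages of polydiscs under $f$, so the highest break $b(M/K)$ measures the largest polydisc on which $g$ is bounded by $1$.

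\vspace{5pt}
\textbf{\underline{Step II:} one arc is enough.} Rescale the polydisc to have radius $1$. Suppose that $y(T)=wT+\cdots$ and $g(y(T))$ have integral coefficients. If the homogeneous parts of $g$ of degree less than $d$ are integral, then the coefficient of $T^d$ shows that the part of degree $d$ takes an integral value at $w$. If $w$ has generic reduction, that part is itself integral.

\vspace{5pt}
\textbf{\underline{Step III:} the arc.} Following Borger's idea of a generic residual perfection, we enlarge $K$ to a field $K'$ with perfect residue field, containing a point $\xi\equiv x$ at which $f$ has generic direction. Then $MK'/K'$ is given by an Eisenstein polynomial $h$ with a root $z$. Write $x=\phi(z)$ with $\phi(0)=\xi$. The arc $\phi\circ h^{-1}$ has the direction of $f(\xi)$, and Step II gives $b(M/K)=b(MK'/K')$ in the wild case.

\vspace{5pt}
\textbf{\underline{Step IV:} the logarithmic filtration.} We run Step III with $K'$ containing an $N$-th root of a uniformizer, $p\nmid N$. This changes one radius of the polydisc, and the logarithmic polydisc is the limit as $N\to\infty$.

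\subsection{What is borrowed, and what is simpler?}

Generic residual perfection comes from \cite{Bor} and underlies both \cite{X2} and \cite{S2}. For $N=1$, the statement of our comparison theorem is in substance a case of Saito's invariance theorem in \cite{S2}. Interpreting breaks as radii of convergence, and approaching the logarithmic theory through tame extensions of large degree, are ideas from \cite{Ked,X1,X2}; see also \cite{Hu}. The dichotomy that settles $p=2$ was anticipated in \cite[\S\S0.2, 3.5]{X2}. Its proof moves the base point of an arc, in the spirit of the translations used in \cite{S1,S2}.

Our contribution is Step II together with the arc of Step III, that is, Lemmas~\ref{L:arc} and \ref{L:q}. They replace the approximate homomorphisms, thickening spaces, error estimates and $p$-adic differential modules of \cite{X2}. They also replace the integral models, cotangent complexes and fundamental groups of affine spaces in \cite{S2}, and they treat both filtrations at once. From the Abbes-Saito theory we quote only the foundational facts in Proposition~\ref{P:AS}.

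\subsection{Structure of the paper}

Section 1 collects the definitions and the quoted results. Section 2 carries out Steps I--III. Section 3 draws the consequences. The main theorem of \cite{X2} is completely proved by the end of Subsection~\ref{S:subquot}; Subsection~\ref{S:two} serves only to improve $\frac12\ZZ$ to $\ZZ$.

\subsection{Notation}

Throughout, $K$ is as in the theorem, with ring of integers $\calO_K$, uniformizer $\pi$, residue field $k$ and absolute Galois group $G_K$. On every valued extension of $K$, the valuation $v$ is normalized by $v(\pi)=1$, and a bar denotes reduction to the residue field. The valuation of a vector is the least valuation of its entries. Breaks and filtrations over another field $K'$ refer, as usual, to the normalized valuation of $K'$. We write $X=(X_0,\dots,X_m)$, and $|J|=j_0+\dots+j_m$ for a multi-index $J=(j_0,\dots,j_m)$. The ring $\calO_K\langle X\rangle$ is the $\pi$-adic completion of $\calO_K[X]$.

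\section{Background Reviews}

\subsection{Ramification filtrations}

\begin{definition}
Let $M/K$ be a finite separable extension with ramification index $e$. Choose generators $x=(x_0,\dots,x_m)$ of the $\calO_K$-algebra $\calO_M$, with $x_0$ a uniformizer, and $U_0\in\calO_K[X]$ with $x_0^e=\pi U_0(x)$. For $a\in\QQ_{>0}$, the \emph{Abbes-Saito space} $AS^a_{M/K}$ is the subdomain of the closed unit polydisc where $v(F(X))\ge a$ for all $F\in\calO_K[X]$ vanishing at $x$. Its subdomain $AS^a_{M/K,\log}$ is defined by the further condition $v(X_0^e-\pi U_0(X))\ge a+1$.

The \emph{highest break} $b(M/K)$ is the infimum of the $a$ for which $AS^a_{M/K}$ has $[M:K]$ geometric connected components. The spaces $AS^a_{M/K,\log}$ define $b_{\log}(M/K)$ in the same way.
\end{definition}

\begin{proposition}[Abbes-Saito]\label{P:AS}
Both breaks are finite and independent of the choices. Moreover:

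\emph{(1)} There is a decreasing filtration $(\Fil^aG_K)_{a\in\RR_{>0}}$ by closed normal subgroups such that, with $\Fil^{a+}G_K$ the closure of $\bigcup_{a'>a}\Fil^{a'}G_K$,
\[
\Fil^aG_K\text{ fixes }M\iff a>b(M/K),\qquad \Fil^{a+}G_K\text{ fixes }M\iff a\ge b(M/K).
\]
There is a filtration $\Fil^a_{\log}G_K$ with the same relation to $b_{\log}$.

\emph{(2)} For $0<a\le1$, $\Fil^aG_K$ is the inertia group. For all $a>0$, $\Fil^a_{\log}G_K\subseteq\Fil^aG_K$.

\emph{(3)} If $k$ is perfect, $\Fil^aG_K$ is the classical upper numbering group $G_K^{a-1}$.
\end{proposition}
\begin{proof}
See \cite[\S3]{AS1}. Statement (1) is Theorems 3.3 and 3.11 there, with the left continuity from Theorems 3.8 and 3.16; the filtrations are extended to real indices by left continuity. Statements (2) and (3) are in Propositions 3.7 and 3.15.
\end{proof}

Finite Galois groups over $K$ carry the quotient filtrations.

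\subsection{Conductors}

\begin{definition}
A continuous representation $\rho$ of $G_K$ on a finite dimensional vector space $V_\rho$, over a field of characteristic zero, has \emph{finite monodromy} if the inertia group has finite image. Its \emph{Artin conductor} is
\[
\Art(\rho)=\sum_{a>0}a\cdot\dim\big(V_\rho^{\Fil^{a+}G_K}\big/V_\rho^{\Fil^aG_K}\big).
\]
Its \emph{Swan conductor} $\Swan(\rho)$ is the same sum formed with $\Fil^\bullet_{\log}$. Both are visibly nonnegative.
\end{definition}

\begin{proposition}\label{P:classical}
Suppose that $k$ is perfect. Then $\Art(\rho)\in\ZZ$ for every $\rho$ with finite image. For a finite Galois group $G$ over $K$ and $a>1$, the group $\Fil^aG/\Fil^{a+}G$ is abelian and killed by $p$, and is trivial if $a\notin\QQ$.
\end{proposition}
\begin{proof}
In view of Proposition~\ref{P:AS}(3), this is \cite[VI, \S2, Theorem $1'$]{Ser} and \cite[IV, \S\S2--3]{Ser}.
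\end{proof}

\begin{notation}\label{N:V}
From now on $L/K$ denotes a finite Galois extension, with group $G$, inertia group $G_0$ and residue field $l$. The letter $V$ denotes an irreducible representation of $G_0$ in characteristic zero, and $M_V\subseteq L$ is the fixed field of its kernel.
\end{notation}

\begin{lemma}\label{L:reduction}
If $\rho$ has finite monodromy, then for a suitable $L$ the conductor $\Art(\rho)$ is a sum of terms $b(M_V/K)\dim V$, and $\Swan(\rho)$ is a sum of terms $b_{\log}(M_V/K)\dim V$.
\end{lemma}
\begin{proof}
By Proposition~\ref{P:AS}(2), the conductors depend only on the restriction of $\rho$ to inertia. For $L$ large, this restriction factors through $G_0$ and is a direct sum of representations $V$. A normal subgroup of $G_0$ either acts trivially on $V$ or has no nonzero invariants. So $V^{\Fil^aG}$ is $V$ for $a>b(M_V/K)$ and is $0$ otherwise. The logarithmic case is identical.
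\end{proof}

\section{Construction of Arcs}

\subsection{The inverse series}

In this subsection and the next, $M/K$ is a finite separable extension with ramification index $e$ and residue field $k_M$, and $C$ is any complete algebraically closed valued extension of $M$. We begin with the usual complete intersection presentation of $\calO_M$; compare \cite[\S2.1]{X2}.

\begin{construction}\label{C:presentation}
Choose a uniformizer $x_0$ of $M$ and $x_1,\dots,x_m\in\calO_M$ whose residues generate $k_M$ over $k$. Together they generate $\calO_M$. By lifting successive minimal polynomials, choose $F_1,\dots,F_m\in\calO_K[X_1,\dots,X_m]$ whose reductions generate the kernel of $k[X_1,\dots,X_m]\to k_M$. Then choose $U_0,\dots,U_m\in\calO_K[X]$ so that
\[
f_0=X_0^e-\pi U_0,\qquad f_i=F_i-X_0U_i\quad(1\le i\le m)
\]
vanish at $x$. Note that $U_0(x)$ is a unit. We call these data a \emph{presentation} of $M/K$.

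Put $A=\calO_K\langle X\rangle/(f)$. Since $A/(\pi,X_0)=k_M$ and $X_0^e\in\pi A$, we have $\dim_kA/\pi A\le e[k_M:k]=[M:K]$. So the complete $\calO_K$-module $A$ is generated by $[M:K]$ elements, and the surjection $A\to\calO_M$ is an isomorphism. As $M/K$ is separable, the Jacobian matrix of $f$ at $x$ is therefore invertible. Hence there is a unique
\[
g(Y)=\sum_Jg_JY^J\in M[[Y_0,\dots,Y_m]]^{m+1}\quad\text{with}\quad g(0)=x,\quad f(g(Y))=Y.
\]
It also satisfies $g(f(X))=X$ in $M[[X-x]]^{m+1}$. We call $g$ the \emph{inverse series}.
\end{construction}

\begin{definition}
We say that $g$ is \emph{bounded at} $s\in\RR^{m+1}$ if $v(g_J)+J\cdot s\ge0$ for all $J$. For $\lambda\in[0,1]$, put
\[
\beta_M(\lambda)=\max\Big\{0,\ \sup_{J\ne0}\frac{-v(g_J)-\lambda j_0}{|J|}\Big\}.
\]
Thus, for $a\ge0$, $g$ is bounded at $(a+\lambda,a,\dots,a)$ if and only if $a\ge\beta_M(\lambda)$.

For $s\in\QQ_{>0}^{m+1}$, let $D^s$ be the polydisc $\{v(Y_i)\ge s_i\text{ for all }i\}$ over $C$, and let $\calX^s$ be its preimage under $f$ in the closed unit polydisc.
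\end{definition}

\begin{lemma}\label{L:split}
Let $s\in\QQ_{>0}^{m+1}$.

\emph{(1)} If $\calX^s$ has $[M:K]$ connected components, then $g$ is bounded at $s$.

\emph{(2)} If $g$ is bounded at some $s'$ with $s_i'<s_i$ for all $i$, then $\calX^s$ has $[M:K]$ connected components. Each contains exactly one of the points $\sigma x$, where $\sigma$ runs over the $K$-embeddings $M\to C$.
\end{lemma}
\begin{proof}
Take $c_i,\varpi\in C$ with $v(c_i)=s_i$ and $v(\varpi)=\min_i s_i$. Modulo $\varpi$, the ring $\calO_C\langle X,T\rangle/(f_i-c_iT_i)_i$ becomes $(\calO_M\otimes_{\calO_K}\calO_C/\varpi)[T]$. By successive approximation it is finite over $\calO_C\langle T\rangle$, so $f:\calX^s\to D^s$ is finite. Source and target are smooth of pure dimension $m+1$, so $f$ is flat \cite[Theorem 23.1]{Mat}. Its fibre over $0$ consists of the $[M:K]$ reduced points $\sigma x$. Hence every component meets this fibre, and the degrees of the components over $D^s$ add up to $[M:K]$.

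In case (1) each component has degree one, so $f$ has a section through $x$. The Taylor series of this section is $g$. It takes values in the unit polydisc, so $g$ is bounded at $s$.

In case (2) each $\sigma g$ converges on $D^s$ and is a section of $f:\calX^s\to D^s$. Its image is a connected closed subvariety of full dimension in a smooth space, hence a component. This component meets the fibre over $0$ only in $\sigma x$.
\end{proof}

\begin{corollary}\label{C:beta}
We have $b(M/K)=\beta_M(0)$ and $b_{\log}(M/K)=\beta_M(1)$. The function $\beta_M$ is convex and nonincreasing, and $\beta_M(\lambda)\le\beta_M(1)+1-\lambda$.
\end{corollary}
\begin{proof}
Since $\calO_K\langle X\rangle/(f)=\calO_M$, the two Abbes-Saito spaces become $\calX^{(a,\dots,a)}$ and $\calX^{(a+1,a,\dots,a)}$ over $C$. The first assertion thus follows from Lemma~\ref{L:split}. For the second, $\beta_M$ is a supremum of affine functions with slopes in $[-1,0]$.
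\end{proof}

\subsection{Generic arcs}

Let $K^\alg$ be the algebraic closure of $K$ in $C$. Its residue field $k^\alg$ is an algebraic closure of $k$.

\begin{lemma}\label{L:arc}
Let $T$ be a finite set of variables, and let $c_0,\dots,c_m\in K^\alg$ be nonzero. Suppose that $X(T)\in\calO_C[[T]]^{m+1}$ satisfies
\[
X(0)=x,\qquad f_i(X(T))=c_i\,y_i(T)\quad\text{with }y_i\in\calO_C[[T]]\quad(0\le i\le m).
\]
Let $\ell_i$ be the linear part of $y_i$. If $\bar\ell_0,\dots,\bar\ell_m$ are algebraically independent over $k^\alg$, then $g$ is bounded at $(v(c_0),\dots,v(c_m))$.
\end{lemma}
\begin{proof}
Let $P\in K^\alg[[Y]]$ be a coordinate of $g(c_0Y_0,\dots,c_mY_m)$. We must show that $P$ has integral coefficients. The $y_i$ have no constant term, and $P(y(T))$ is integral because it is a coordinate of $X(T)$.

Suppose that some homogeneous part $P_d$ of $P$ is not integral, and take $d$ minimal. The part of degree $d$ of $P(y(T))$ is $P_d(\ell)$ plus terms coming from $P_0,\dots,P_{d-1}$, which are integral. So $P_d(\ell)$ is integral. Now divide $P_d$ by a coefficient of least valuation. That valuation is negative, so on reducing we obtain a nonzero polynomial over $k^\alg$ which vanishes at $\bar\ell$. This is a contradiction.
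\end{proof}

A single variable $T$ can suffice, since the residue field of $C$ may be transcendental over $k$.

\subsection{A generic base change}

\begin{notation}\label{N:bN}
Given $L/K$, fix a presentation of one intermediate field in each conjugacy class, and transport it to the others by elements of $G$. Then $\beta_M$ is defined for all $K\subseteq M\subseteq L$, and $\beta_{\sigma M}=\beta_M$ for $\sigma\in G$. The letter $N$ always denotes a positive integer prime to $p$. We put
\[
b_N(M)=\max\{1,\ N\beta_M(1-1/N)\}.
\]
By Corollary~\ref{C:beta},
\begin{equation}\label{E:sandwich}
b_1(M)=\max\{1,b(M/K)\},\qquad 0\le b_N(M)-Nb_{\log}(M/K)\le1.
\end{equation}
\end{notation}

\begin{lemma}\label{L:field}
For each $N$ there are a complete discrete valuation field $K'\supseteq K$, with algebraically closed residue field and a uniformizer $t$ satisfying $t^N=\pi$, and a $K$-embedding of $L$ in a completed algebraic closure $C$ of $K'$, with the following property. For each intermediate field $M$ of $L/K$, there is $\xi\in\calO_{K'}^m$ such that $\bar\xi_i=\bar x_i$ for $1\le i\le m$, and the residues
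\[
w_i=\overline{F_i(\xi)/t}\qquad(1\le i\le m)
\]
are algebraically independent over $k^\alg$.
\end{lemma}
\begin{proof}
Over the discrete valuation ring $\calO_K[t]/(t^N-\pi)$, form the polynomial ring with one set of variables $X_1,\dots,X_m$ for each $M$. Map it onto $l$ by $t\mapsto0$ and $X_i\mapsto\bar x_i$, and let $(R,\gothn)$ be its localization at the kernel. This is a regular local ring. For each $M$, the quotient $R/(t,F_1,\dots,F_m)$ is the localization at a maximal ideal of the polynomial ring over $k_M$ in the remaining variables. It is regular of dimension $\dim R-m-1$, so $t,F_1,\dots,F_m$ are linearly independent in $\gothn/\gothn^2$.

The graded ring of $R$ is the symmetric algebra of $\gothn/\gothn^2$ over $l$. Hence the $\gothn$-adic order defines a discrete valuation on the fraction field of $R$, for which $t$ is a uniformizer and the residues of $F_1/t,\dots,F_m/t$ are algebraically independent over $l$. Enlarge the residue field to its algebraic closure while keeping $t$ a uniformizer \cite[Theorem 29.1]{Mat}, and complete. This gives $K'$. For each $M$, let $\xi$ be the image of its variables.

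Finally, $l/k$ is normal and $G\to\mathrm{Aut}(l/k)$ is surjective \cite[I, \S7]{Ser}. So we may choose the embedding $L\to C$ to induce the given embedding of $l=R/\gothn$ in the residue field of $K'$. Then $\bar\xi_i=\bar x_i$.
\end{proof}

\subsection{The comparison theorem}

We fix $N$, the fields $K'$ and $C$ of Lemma~\ref{L:field}, and an intermediate field $M$ of $L/K$.

\begin{construction}\label{C:phi}
The extension $M'=MK'$ of $K'$ is totally ramified, say of degree $n$. Let $z$ be a uniformizer of $M'$. Then $\calO_{M'}=\calO_{K'}[z]$, and the minimal polynomial of $z$ is an Eisenstein polynomial
\[
h(Z)=Z^n-t\,u(Z),\qquad u\in\calO_{K'}[Z],\quad u(0)\in\calO_{K'}^\times.
\]
This is a presentation of $M'/K'$ with $m=0$.

Put $\nu=Nn/e$, the order of $x_0$ in $M'$. Write $x_0=z^\nu E(z)$ and $x_i=\xi_i+zE_i(z)$ for $i\ge1$, with $E,E_i\in\calO_{K'}[Z]$, and set
\[
\phi(Z)=\big(Z^\nu E,\ \xi_1+ZE_1,\ \dots,\ \xi_m+ZE_m\big).
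\]
Then $\phi(z)=x$ and $\phi(0)=(0,\xi)$. Since $f_i(\phi)$ vanishes at $z$, we have
\[
f_i(\phi)=h\,q_i\quad\text{with }q_i\in\calO_{K'}[Z]\qquad(0\le i\le m).
\]
\end{construction}

\begin{lemma}\label{L:q}
The polynomial $q_0$ lies in the ideal $(h,t)^{N-1}$, and the vector
\[
u(z)\cdot\big(q_0(z)/t^{N-1},\ q_1(z),\ \dots,\ q_m(z)\big)
\]
reduces to $\big(N\overline{U_0(x)},-w_1,\dots,-w_m\big)$.
\end{lemma}
\begin{proof}
For $i\ge1$, putting $Z=0$ gives $F_i(\xi)=-t\,u(0)q_i(0)$. So $u(z)q_i(z)$ reduces to $-w_i$. For $i=0$, we have
\[
f_0(\phi)=E^e(h+tu)^N-t^NU_0(\phi).
\]
Putting $Z=z$ shows that $E^eu^N-U_0(\phi)=hW$ for some $W\in\calO_{K'}[Z]$. Therefore
\[
q_0=E^e\sum_{j=1}^N\binom Nj h^{j-1}(tu)^{N-j}+t^NW\ \in\ (h,t)^{N-1},
\]
and $u(z)q_0(z)/t^{N-1}=NU_0(x)+t\,u(z)W(z)$.
\end{proof}

\begin{theorem}\label{T:comparison}
We have $\max\{1,b(M'/K')\}=b_N(M)$.
\end{theorem}
\begin{proof}
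Put $\lambda=1-1/N=v(t^{N-1})$. Let $a>1/N$ be rational, and put $s=(a+\lambda,a,\dots,a)$. It suffices to prove the two implications
\[
a>\beta_M(\lambda)\ \Longrightarrow\ Na\ge b(M'/K'),\qquad\quad Na>b(M'/K')\ \Longrightarrow\ a\ge\beta_M(\lambda).
\]

Suppose that $a>\beta_M(\lambda)$. The space $AS^{Na}_{M'/K'}$ is the locus $v(h)\ge a$ in the unit disc. On it we have $v(q_0)\ge\lambda$ by Lemma~\ref{L:q}, so $\phi$ maps it into $\calX^s$. As $M'=K'(x)$, the $n$ roots of $h$ go to distinct conjugates of $x$. These lie in distinct components of $\calX^s$ by Lemma~\ref{L:split}(2). So the roots of $h$ lie in distinct components of $AS^{Na}_{M'/K'}$, and $Na\ge b(M'/K')$.

Suppose that $Na>b(M'/K')$. Choose $\gamma\in K^\alg$ with $v(\gamma)=a$, and substitute $\gamma T$ in the inverse series of $h$. By Corollary~\ref{C:beta} for $M'/K'$, this gives
\begin{equation}\label{E:zeta}
\zeta(T)\in\calO_C[[T]],\qquad\zeta(0)=z,\qquad h(\zeta)=\gamma T.
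\end{equation}
The arc $X(T)=\phi(\zeta(T))$ is integral, starts at $x$, and satisfies $f_i(X(T))=\gamma T\,q_i(\zeta)$. Since $t$ divides $\gamma$, Lemma~\ref{L:q} shows that $t^{N-1}$ divides $q_0(\zeta)$ in $\calO_C[[T]]$. We are thus in the setting of Lemma~\ref{L:arc}, with $c_0=\gamma t^{N-1}$ and $c_i=\gamma$ for $i\ge1$, and
\[
(\bar\ell_0,\dots,\bar\ell_m)=\big(N\overline{U_0(x)},-w_1,\dots,-w_m\big)\cdot T\big/\,\overline{u(z)}.
\]
Here $N\overline{U_0(x)}$ is a nonzero element of $k^\alg$, because $p\nmid N$. The $\bar\ell_i$ therefore generate the field $k^\alg(w_1,\dots,w_m,T/\overline{u(z)})$, which has transcendence degree $m+1$. By Lemma~\ref{L:arc}, $g$ is bounded at $s$; that is, $a\ge\beta_M(\lambda)$.
\end{proof}

\begin{example}
Let $K$ have characteristic zero and contain the $p$-th roots of unity. Let $M=K(\theta^{1/p})$, where $\theta\in\calO_K$ and $\bar\theta\notin k^p$. For $f=(X_0-\pi,X_1^p-\theta)$ we get $g=(\pi+Y_0,(\theta+Y_1)^{1/p})$, and the binomial series shows that $\beta_M$ is the constant $pv(p)/(p-1)$. In $K'$, the element $\theta/\xi_1^p$ is $1$ plus a uniformizer. By Kummer theory $b(M'/K')=Npv(p)/(p-1)$, in agreement with the theorem.
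\end{example}

\begin{corollary}\label{C:main}
Regard $G'=\Gal(LK'/K')$ as a subgroup of $G_0$, and let $\Fil^\bullet G'$ be its ramification filtration over $K'$.

\emph{(1)} For $a>1$ and any subgroup $H\subseteq G$, we have $\Fil^aG'\subseteq H$ if and only if $a>b_N(L^H)$.

\emph{(2)} For every $V$ as in Notation~\ref{N:V}, $b_N(M_V)\dim V$ is an integer.
\end{corollary}
\begin{proof}
The inclusion in (1) says that $\Fil^aG'$ fixes $L^HK'$. So (1) follows from Proposition~\ref{P:AS}(1) and the theorem.

Since $b_N$ is invariant under conjugation, (1) shows that $\Fil^aG'$ is normal in $G$ for $a>1$. To prove (2) we may assume that $b_N(M_V)>1$. As $V$ is irreducible, $V^{\Fil^aG'}$ is then $V$ for $a>b_N(M_V)$, and is $0$ for $a=b_N(M_V)$ and hence for all smaller $a$. Thus $b_N(M_V)\dim V$ is the Artin conductor of $V|_{G'}$, which is an integer by Proposition~\ref{P:classical}.
\end{proof}

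\section{Hasse-Arf Theorems}

\subsection{The non-logarithmic filtration}

\begin{theorem}\label{T:nonlog}
If $\rho$ has finite monodromy, then $\Art(\rho)\in\ZZ$. For $a>1$, the group $\Fil^aG_K/\Fil^{a+}G_K$ is abelian and killed by $p$, and is trivial if $a\notin\QQ$.
\end{theorem}
\begin{proof}
Take $N=1$. By Proposition~\ref{P:AS}(2), no highest break lies in $(0,1)$, so $b(M_V/K)$ is either $0$ or $b_1(M_V)$. The first assertion follows from Lemma~\ref{L:reduction} and Corollary~\ref{C:main}(2).

By Corollary~\ref{C:main}(1) and \eqref{E:sandwich}, for $a>1$ the groups $\Fil^aG'$ and $\Fil^aG$ lie in the same subgroups of $G$. So they are equal. Apply Proposition~\ref{P:classical} to $G'$ and pass to the limit over $L$.
\end{proof}

\subsection{Swan conductors}

\begin{theorem}\label{T:swan}
Put $j=1$ if $p>2$ and $j=2$ if $p=2$. Then $b_{\log}(M_V/K)\dim V\in\frac1j\ZZ$ for every $V$. Consequently $\Swan(\rho)\in\frac1j\ZZ$ for every $\rho$ with finite monodromy.
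\end{theorem}
\begin{proof}
Write $M=M_V$ and $r=b_{\log}(M/K)=\beta_M(1)$. We may assume that $r>0$. For $N>1/r$,
\[
b_N(M)-Nr=\frac{\beta_M(1-1/N)-\beta_M(1)}{1/N}.
\]
This lies in $[0,1]$, and is monotone in $N$ because $\beta_M$ is convex. So it converges. Let $N\to\infty$ with $N\equiv1\pmod p$; then $N+j$ is also prime to $p$. The numbers $(b_{N+j}(M)-b_N(M))\dim V$ are integers by Corollary~\ref{C:main}(2), and they converge to $jr\dim V$. Hence $jr\dim V\in\ZZ$. The last assertion follows from Lemma~\ref{L:reduction}.
\end{proof}

\subsection{The logarithmic subquotients}\label{S:subquot}

For large $N$, a logarithmic jump is spread over only a short stretch of the classical filtration of $G'$, far from its beginning. The usual argument for a single classical subquotient applies to such a stretch.

\begin{theorem}\label{T:subquot}
For $a>0$, the group $\Fil^a_{\log}G_K/\Fil^{a+}_{\log}G_K$ is abelian and killed by $p$, and is trivial if $a\notin\QQ$.
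\end{theorem}
\begin{proof}
It suffices to prove the same for $\Fil^a_{\log}G$ whenever $b_{\log}(L/K)\le a$. A subgroup of $G_0$ is trivial if it acts trivially on every $V$. So $b_{\log}(L/K)=\max_Vb_{\log}(M_V/K)$, which is rational by Theorem~\ref{T:swan}. This settles the case $a\notin\QQ$.

Put $d=|G|+1$, and choose $N$ with $N\ge d$ and $Na-1\ge d$. Let $H=\Fil^{Na}G'$. By Corollary~\ref{C:main}(1) and \eqref{E:sandwich},
\[
Na>b_N(L^H)\ge Nb_{\log}(L^H/K),\qquad b_N(L)\le Na+1.
\]
Hence $\Fil^a_{\log}G\subseteq H$, and $\Fil^{a'}G'$ is trivial for $a'>Na+1$.

We pass to the lower numbering of $G'$. The Herbrand function $\psi$ of $LK'/K'$ has $\psi(0)=0$ and slopes between $1$ and $|G|$. Thus $H=G'_i$ with $i=\lceil\psi(Na-1)\rceil\ge d$, and $G'_{i+d}$ is trivial because $i+d>\psi(Na)$. Let $\gothm=(z)$ be the maximal ideal of $\calO_{LK'}$, and consider
\[
G'_i\longrightarrow\gothm^{i+1}/\gothm^{i+d+1},\qquad\sigma\longmapsto\sigma z-z.
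\]
For $\sigma,\tau\in G'_i$ we have
\[
(\sigma\tau z-z)-(\sigma z-z)-(\tau z-z)=(\sigma-1)(\tau z-z)\in(\sigma-1)\gothm^{i+1}\subseteq\gothm^{2i+1}.
\]
Since $i\ge d$, the map is a homomorphism. Its kernel $G'_{i+d}$ is trivial. Its target is killed by $p$, because $t^N=\pi$ divides $p$ and $N\ge d$. So $H$ is abelian and killed by $p$, and so is its subgroup $\Fil^a_{\log}G$.
\end{proof}

This completes the proof of the main theorem of \cite{X2}.

\subsection{Swan conductors for $p=2$}\label{S:two}

To remove the factor $\frac12$, we apply Lemma~\ref{L:arc} once more, letting the base point of the arc move along the $Y_0$-axis. The argument is valid for every $p$.

\begin{proposition}\label{P:dichotomy}
Let $M$ be an intermediate field of $L/K$ with $r=\beta_M(1)>0$. Then either $\beta_M(0)=r+1$, or $\beta_M$ is constant near $1$.
\end{proposition}
\begin{proof}
Suppose that $\beta_M(0)<r+1$. Choose a rational number $s_0$, with denominator prime to $p$, such that $\max\{1,\beta_M(0)\}\le s_0<r+1$. Take any $N$ with $Ns_0\in\ZZ$. We use the notation of Construction~\ref{C:phi}, and put $c_0=t^{Ns_0}\in\pi\calO_{K'}$. Since $g$ is bounded at $(s_0,\dots,s_0)$, we have
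\[
x(S):=g(c_0S,0,\dots,0)\in\calO_{M'}[[S]]^{m+1}.
\]
The series $x_0(S)^e=\pi U_0(x(S))+c_0S$ is divisible by $\pi$, that is, by $z^{\nu e}$. As $z$ is prime in $\calO_{M'}[[S]]$, it follows that $z^\nu$ divides $x_0(S)$.

Put $B=\calO_{K'}[[S]][Z]$, so that $B/(h)=\calO_{M'}[[S]]$. Write the coefficients of the positive powers of $S$ in $x_0(S)/z^\nu,x_1(S),\dots,x_m(S)$ as polynomials in $z$ of degree less than $n$. This lifts $x(S)$ to $\Phi(Z,S)\in B^{m+1}$ with $\Phi(Z,0)=\phi$ and $Z^\nu\mid\Phi_0$. Then
\[
f(\Phi)=(c_0S,0,\dots,0)+h\cdot(Q_0,\dots,Q_m),\qquad Q_i\in B,\quad Q_i(Z,0)=q_i.
\]
The element $hQ_0=\Phi_0^e-\pi U_0(\Phi)-c_0S$ lies in $(Z^{nN},t^N)\subseteq h\,(h,t)^{N-1}+t^NB$. Since $t$ is not a zero divisor modulo $h$, we get $Q_0\in(h,t)^{N-1}$.

Choose a rational $a$ with $r+1/N<a<r+2/N$. By Theorem~\ref{T:comparison} and \eqref{E:sandwich} we have $Na>b(M'/K')$, so there are $\gamma$ and $\zeta$ as in \eqref{E:zeta}. We apply Lemma~\ref{L:arc} to $X(S,T)=\Phi(\zeta(T),S)$, with the above $c_0$ and with $c_i=\gamma$ for $i\ge1$. We have
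\[
f_0(X)=c_0S+\gamma T\,Q_0(\zeta,S),\qquad f_i(X)=\gamma T\,Q_i(\zeta,S)\quad(i\ge1).
\]
The coefficients of $\gamma Q_0(\zeta,S)$ have valuation at least $a+1-1/N>s_0$. So $y_0$ is integral and $\bar\ell_0=S$. For $i\ge1$, Lemma~\ref{L:q} gives $\bar\ell_i=-w_iT/\overline{u(z)}$. These $m+1$ elements are algebraically independent over $k^\alg$, so $g$ is bounded at $(s_0,a,\dots,a)$.

The series $g$ does not depend on $N$. Letting $N\to\infty$, we see that it is bounded at $(s_0,r,\dots,r)$. Thus $\beta_M(s_0-r)\le r$, where $0\le s_0-r<1$. As $\beta_M$ is nonincreasing, it equals $r$ on $[s_0-r,1]$.
\end{proof}

\begin{theorem}\label{T:two}
For every $p$ and every $\rho$ with finite monodromy, $\Swan(\rho)\in\ZZ$.
\end{theorem}
\begin{proof}
By Lemma~\ref{L:reduction}, we must show that $r\dim V\in\ZZ$, where $M=M_V$ and $r=\beta_M(1)>0$. We use Corollary~\ref{C:main}(2). In the first case of Proposition~\ref{P:dichotomy}, $b_1(M)=r+1$ and we are done. In the second, $b_N(M)=Nr$, and hence $Nr\dim V\in\ZZ$, for all large $N$ prime to $p$. Two coprime values of $N$ give $r\dim V\in\ZZ$.
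\end{proof}

\end{document}
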